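\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{mainthm}{Theorem}
\newtheorem{axiom}{Axiom}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Kn}{\mathcal{C}}
\newcommand{\bd}{\partial}
\newcommand{\HX}{\hat X}
\newcommand{\HV}{\hat V}
\DeclareMathOperator{\Sign}{Sign}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\lk}{lk}

\title[An invariant of embeddings in arbitrary codimension]{An invariant of embeddings of $(4m-1)$--manifolds in arbitrary codimension and the action of Haefliger knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

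\begin{document}

\begin{abstract}
Moriyama characterized an invariant $\sigma$ of $3$--manifolds in $6$--manifolds by additivity and a signature axiom. We prove such an existence and uniqueness theorem for $(4m-1)$--manifolds in codimension $q$, for all $m\ge1$ and $q\ge2$. His formulation carries over for $q\le3$ and fails for every $q\ge4$, where we identify the missing structure. The invariant detects every knotted sphere of infinite order in codimension at least three. It also computes Haefliger's invariant of $S^{4m-1}\subset S^{6m}$ and triple linking numbers in $\R^{2m+1}$. Finally, we determine exactly which embeddings of closed connected oriented manifolds in spheres have an infinite orbit under connected sum with Haefliger knots.
\end{abstract}

\maketitle

\section{Introduction and main results}

Haefliger \cite[Corollary 6.7]{H66} proved that, for $q\ge3$, the finitely generated abelian group $\Kn_d^q$ of isotopy classes of smooth embeddings $S^d\to S^{d+q}$ has rank one if $d=4m-1$ and $q\le2m+1$, and is finite otherwise. The first infinite group is $\Kn_3^3\cong\Z$. Moriyama \cite{Mo} extended the invariant of this group to triples $(W^6,V^3,e)$, in which $e$ is a cohomology class of $W\setminus V$ extending the vertical Euler class of the normal sphere bundle of $V$. He characterized the extension $\sigma$ by two axioms and showed that it contains Milnor's triple linking number. His sequel \cite{Mo2} treats spin triples of the same dimensions. In this paper we remove the restrictions $m=1$ and $q=3$.

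Manifolds are smooth, oriented and compact, and (co)homology has rational coefficients. We fix $m\ge1$ and $q\ge2$, and put
\[
 n=4m-1+q,\qquad r=\lfloor q/2\rfloor-1 .
\]
An \emph{$e$-manifold} $\beta=(Z,X,e,P)$ consists of a manifold $Z$, a proper submanifold $X$ of codimension $q$, and the following data.
\begin{itemize}
\item An \emph{$e$-class} $e\in H^{q-1}(Z\setminus X)$. It has the value $2$ on every normal sphere of $X$. If $q$ is odd, it restricts to the vertical Euler class of the normal sphere bundle.
\item A \emph{$p$-structure} $P=(P_1,\dots,P_r)$. Informally, $P_i$ is an extension to $Z$ of a cocycle representing the normal Pontryagin class $p_i(\nu_X)$.
\end{itemize}
Section \ref{sec:prelim} gives the precise definitions. For $q\le3$ there is no $P$, and for $q=3$ these are exactly Moriyama's $e$-manifolds. We write $\dim\beta=\dim Z$, let $N\beta$ denote $N$ disjoint copies of $\beta$, and put
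\[
 -\beta=(-Z,-X,e,P),\qquad \beta^\dagger=(-Z,X,-e,P).
\]
Consider the following conditions on a rational--valued isomorphism invariant $\sigma$ of closed $n$--dimensional $e$-manifolds. The first two are those of \cite{Mo}.

\begin{axiom}\label{ax1}
$\sigma(-\alpha)=-\sigma(\alpha)$ and $\sigma(\alpha\amalg\alpha')=\sigma(\alpha)+\sigma(\alpha')$.
\end{axiom}
\begin{axiom}\label{ax2}
$\sigma(\bd\beta)=\Sign X$ for every $(n+1)$--dimensional $e$-manifold $\beta=(Z,X,e,P)$.
\end{axiom}
\begin{axiom}\label{ax3}
$\sigma(\alpha^\dagger)=\sigma(\alpha)$.
\end{axiom}

\subsection{Existence and uniqueness theorem}

\begin{mainthm}\label{thm:cob}
Let $\alpha$ be a closed $n$--dimensional $e$-manifold. Then a positive multiple of $\alpha\amalg\alpha^\dagger$ bounds an $e$-manifold. If $q\not\equiv1\pmod4$, so does a positive multiple of $\alpha$.
\end{mainthm}

Let $\LL$ denote the total Hirzebruch $L$--class, regarded as a function of a total Pontryagin class, and set
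\[
 \Phi(e,P)=e\cdot\LL(1+P_1+\dots+P_r+e^2)^{-1}.
\]
Here $e^2$ has degree $4(r+1)$ if $q$ is odd, and is zero if $q$ is even. For $q=3$ we have $\Phi=\tanh e$. Quasi $e$-manifolds and their self--linking number $\Lambda$ are defined in Section \ref{sec:prelim}.

\begin{mainthm}\label{thm:main}
For all $m\ge1$ and $q\ge2$ the following hold.
\begin{enumerate}
\item Exactly one invariant $\sigma$ satisfies Axioms \ref{ax1}, \ref{ax2} and \ref{ax3}.
\item If $q\not\equiv1\pmod 4$, then Axioms \ref{ax1} and \ref{ax2} already determine $\sigma$.
\item For an $(n+1)$--dimensional quasi $e$-manifold $\beta=(Z,X,e,P)$,
\[
 \sigma(\bd\beta)=\Sign X-4\Lambda(\beta).
\]
\item $\sigma(W,\emptyset,e,P)=\frac12\int_W\LL(TW)\,\Phi(e,P)$.
\end{enumerate}
\end{mainthm}

The case $(m,q)=(1,3)$ gives Theorems 1 and 2 of \cite{Mo}. We follow the strategy of that paper: the submanifold is removed by attaching a disk bundle, and signatures are controlled by Stokes' theorem on the exterior. The additions are the $p$-structure, the series $\Phi$, Axiom \ref{ax3} and the treatment of even codimension. The next theorem shows that the changes to the statement are forced.

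\begin{mainthm}\label{thm:sharp}
\begin{enumerate}
\item If any one class $P_i$ with $1\le i\le\min(r,m)$ is omitted from the definition of an $e$-manifold, then no invariant satisfies Axiom \ref{ax2}. In particular, an invariant of triples $(W,V,e)$ satisfying Axiom \ref{ax2} exists if and only if $q\le3$.
\item If $q\equiv1\pmod4$, then Axioms \ref{ax1} and \ref{ax2} do not determine $\sigma$.
\end{enumerate}
\end{mainthm}

\subsection{An invariant of smooth embeddings}

Let $q\le2m+1$. A pair $(W,V)$ of closed manifolds of dimensions $n$ and $4m-1$ is \emph{simple} if it has exactly one $e$-class and, in case $q\ge4$, the rational Pontryagin classes of $TV$ and $\nu_V$ vanish. This agrees with \cite{Mo} when $(m,q)=(1,3)$. Every pair of rational homology spheres is simple (Lemma \ref{lem:e}). A $p$-structure is \emph{null} if each $P_i$ restricts to zero in the cohomology of the ambient manifold. For a knot $g\colon S^{4m-1}\to S^n$, let $M_g$ be its image.

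\begin{mainthm}\label{thm:simple}
A simple pair $(W,V)$ has a null $p$-structure $P$, and $\sigma(W,V):=\sigma(W,V,e,P)$ depends only on the oriented diffeomorphism type of the pair. If $V\neq\emptyset$, then any connected sum $(W,V)\#(S^n,M_g)$ is simple, and its invariant is $\sigma(W,V)+\sigma(S^n,M_g)$.
\end{mainthm}

\subsection{Haefliger's invariant}

Let $H\colon\Kn_{4m-1}^{2m+1}\to\Z$ be Haefliger's isomorphism, and let
\[
 s_m=2^{2m}(2^{2m-1}-1)|B_{2m}|/(2m)!
\]
be the coefficient of $p_m$ in the $m$th $L$--polynomial. Thus $s_1=1/3$ and $s_2=7/45$.

\begin{mainthm}\label{thm:H}
Let $3\le q\le2m+1$. Then $g\mapsto\sigma(S^n,M_g)$ is a homomorphism $\Kn_{4m-1}^q\to\Q$ whose kernel is the torsion subgroup. If $q=2m+1$, then
\[
 \sigma(S^{6m},M_g)=-24\,s_m\,H(g).
\]
\end{mainthm}

So the connected sums of a simple pair with the multiples of a knot of infinite order are pairwise non--diffeomorphic. For embeddings in spheres we can decide in all cases whether knots produce infinitely many isotopy classes. By Haefliger's rank theorem, only the following dimensions need to be considered.

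\begin{mainthm}\label{thm:orbit}
Let $3\le q\le2m+1$, let $V$ be any closed connected $(4m-1)$--manifold, and let $f\colon V\to S^n$ be an embedding. Consider the orbit of its isotopy class under connected sum with $\Kn_{4m-1}^q$.
\begin{enumerate}
\item If $q\le2m$, the orbit is infinite.
\item If $q=2m+1$ and $(S^n,f(V))$ has an $e$-class, the orbit is free.
\item If $q=2m+1$ and $(S^n,f(V))$ has no $e$-class, the orbit is finite.
\end{enumerate}
\end{mainthm}

Thus, for $q=2m+1$, an $e$-class exists exactly when the orbit carries a rational--valued isotopy invariant $I$ with $I(f\#g)=I(f)+H(g)$.

The closest earlier result is due to Skopenkov \cite{Sk}. He determined the orbits in $S^{6m}$, including their exact sizes, when $V$ is homologically $(2m-2)$--connected (this covers $m=1$), and he also treated products of two spheres. Theorem \ref{thm:orbit} has no such hypothesis on $V$, but it does not give the sizes of the finite orbits. The general orbit problem is discussed in \cite[Remark 1.9]{CS}. A different approach to embeddings modulo immersions, up to finite ambiguity, is in \cite{FTW}. Our proof borrows from Bo\'echat and Haefliger \cite{BH,Bo} the use of embeddings with one knotted point, and relation \eqref{eq:BH} is a form of their smoothing formula. Takase \cite{Ta} gave a related formula for $H$ in terms of Seifert surfaces.

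\subsection{Milnor's triple linking number}

Let $L$ be a link given by disjoint embeddings $f_i\colon S^{a_i}\to\R^{2m+1}$, $i=1,2,3$, with $1\le a_i\le2m-1$ and $a_1+a_2+a_3=4m-1$. Assume that each component bounds a connected submanifold $\Sigma_i$ with trivial normal bundle which misses the other two components. Let $\mu(L)$ be the intersection number $\Sigma_1\cdot\Sigma_2\cdot\Sigma_3$. For $m=1$ the assumption says that $L$ is algebraically split, and $\mu(L)$ is Milnor's triple linking number.

Put $T=S^{a_1}\times S^{a_2}\times S^{a_3}$, choose distinct points $x_1,x_2,x_3$ outside $L$, and set
\[
 M_L=\coprod_{i=1}^3\Bigl(\{(t,f_i(t_i))\mid t\in T\}\amalg-(T\times\{x_i\})\Bigr)\subset T\times S^{2m+1}.
\]
For $m=1$ this is, up to isotopy, the pair constructed in \cite{Mo}.

\begin{mainthm}\label{thm:milnor}
The pair $(T\times S^{2m+1},M_L)$ is simple, and
\[
 \sigma(T\times S^{2m+1},M_L)=\pm24\,s_m\,\mu(L),
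\]
where the sign depends only on $a_1,a_2,a_3$.
\end{mainthm}

The paper is organized as follows. Section \ref{sec:prelim} contains the definitions. Section \ref{sec:bord} computes two rational cobordism groups, from which Theorem \ref{thm:cob} is deduced in Section \ref{sec:cob}. Theorems \ref{thm:main} and \ref{thm:sharp} are proved in Section \ref{sec:main}, and Theorem \ref{thm:simple} in Section \ref{sec:e}. Section \ref{sec:seifert} expresses $\sigma$ through Seifert surfaces. Theorems \ref{thm:H} and \ref{thm:orbit} are proved in Section \ref{sec:H}, and Theorem \ref{thm:milnor} in Section \ref{sec:milnor}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Boundaries are oriented with the outward normal first, normal bundles by $TX\oplus\nu_X=TZ|_X$, and total spaces of bundles with the base first. For an oriented vector bundle $E\to X$ of rank $q$, let $D(E)$ be the disk bundle, $\rho\colon S(E)\to X$ the sphere bundle, $F_E$ its vertical tangent bundle, and $\rho_!$ integration along the fiber. We have $F_E\oplus\R\cong\rho^*E$. If $q$ is odd, it follows that
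\begin{equation}\label{eq:euler}
 e(F_E)^2=\rho^*p_{r+1}(E),\qquad \rho_!\,e(F_E)=2 .
\end{equation}
For a pair $(Z,X)$, write $\HX=S(\nu_X)$ and $F_X=F_{\nu_X}$, and let $Z_X$ be the complement of an open tubular neighborhood of $X$. If $(W,V)$ is closed and $\dim V$ is odd, then $\bd W_V=\HV$.

\subsection{$e$-classes and $e$-manifolds}

Call $e\in H^{q-1}(Z\setminus X)$ \emph{meridional} if $\rho_!(e|_{\HX})=2$. If $q$ is odd, the Gysin sequence then gives a unique $\gamma\in H^{q-1}(X)$ with
\begin{equation}\label{eq:gamma}
 e|_{\HX}=e(F_X)+2\rho^*\gamma .
\end{equation}
If $q$ is even, put $\gamma=0$. As in \cite{Mo}, $\gamma$ is called the \emph{self--linking form}.

\begin{definition}
A meridional class is an \emph{$e$-class} if $\gamma=0$, and a \emph{quasi $e$-class} if $\gamma|_{\bd X}=0$.
\end{definition}

Choose a bundle map from $\nu_X$ to the universal bundle, covering $c\colon X\to BO(q)$, and form the double mapping cylinder
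\[
 Z^+=Z\cup(X\times[0,1])\cup_cBO(q).
\]
The space of such bundle maps is weakly contractible. Hence $H^*(Z^+)$, with its restrictions to $Z$ and $BO(q)$, is independent of the choice up to canonical isomorphism.

\begin{definition}
A \emph{$p$-structure} on $(Z,X)$ is a sequence of classes $P_i\in H^{4i}(Z^+)$, $1\le i\le r$, with $P_i|_{BO(q)}=p_i$. A \emph{(quasi) $e$-manifold} is a pair together with a (quasi) $e$-class and a $p$-structure. An isomorphism is a diffeomorphism of pairs preserving both orientations, $e$ and $P$.
\end{definition}

We also write $P_i$ for the restrictions to subsets of $Z$; note that $P_i|_X=p_i(\nu_X)$. Boundaries are defined by restriction, so the boundary of a quasi $e$-manifold is an $e$-manifold. We have $H^{\mathrm{odd}}(BO(q))=0$ and $H^*(Z^+,BO(q))\cong H^*(Z,X)$. Therefore $p$-structures on two pairs determine a unique one on their disjoint union, and the first two of the following facts hold.
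\begin{enumerate}
\item[(P1)] Two choices of $P_i$ differ by a unique element of $H^{4i}(Z,X)$.
\item[(P2)] Let $(W,V)$ be a union of boundary components of $(Z,X)$. If $H^*(Z,X)\to H^*(W,V)$ is bijective, then every $p$-structure on $(W,V)$ extends uniquely to $(Z,X)$.
\item[(P3)] A trivialization of $\nu_X$ determines a null $p$-structure, compatibly with restriction to the boundary.
\end{enumerate}
For (P3), use the trivialization to take $c$ constant, and pull back $p_i$ by the retraction $Z^+\to BO(q)$ which collapses $Z\cup(X\times[0,1])$.

\subsection{Self--linking number}

Write
\[
 \LL(1+y_1+\dots+y_r+z)^{-1}=\sum_{j\ge0}A_j(y_1,\dots,y_r)\,z^j,
\]
where $\deg y_i=4i$ and $\deg z=4(r+1)$. Then $\Phi(e,P)=\sum_jA_j(P)e^{2j+1}$. Let $\beta=(Z,X,e,P)$ be a quasi $e$-manifold, and abbreviate $p_i=p_i(\nu_X)$. If $q$ is odd, put
\[
 \Theta=-\sum_{j\ge1}A_j(p_1,\dots,p_r)\sum_{i=1}^j\binom{2j+1}{2i}(4\gamma^2)^{i-1}p_{r+1}^{\,j-i}.
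\]
If $q$ is even, put $\Theta=0$.

\begin{lemma}\label{lem:push}
$\frac12\rho_!\bigl(\Phi(e,P)|_{\HX}\bigr)=\LL(\nu_X)^{-1}-4\gamma^2\Theta$.
\end{lemma}

\begin{proof}
We have $P_i|_{\HX}=\rho^*p_i$, and $p_i=0$ for $i>r+1$. For odd $q$, equations \eqref{eq:euler} and \eqref{eq:gamma} give
\begin{equation}\label{eq:power}
 \tfrac12\rho_!(e^{2j+1})=\sum_{i=0}^j\binom{2j+1}{2i}(4\gamma^2)^ip_{r+1}^{\,j-i}.
\end{equation}
Multiply by $A_j$ and sum over $j$. The terms with $i=0$ add up to $\LL(\nu_X)^{-1}$, and the others to $-4\gamma^2\Theta$.

For even $q$, the left--hand side of the lemma is $A_0(p_1,\dots,p_r)$. Since $\rho_!e=2$, the Gysin sequence gives $e(\nu_X)=0$. So $p_{r+1}=e(\nu_X)^2=0$, and $A_0(p_1,\dots,p_r)=\LL(\nu_X)^{-1}$.
\end{proof}

If $\dim X=4m$, lift $\gamma$ to $\tilde\gamma\in H^{q-1}(X,\bd X)$ and define the \emph{self--linking number}
\[
 \Lambda(\beta)=\int_X\tilde\gamma^2\,\Theta\,\LL(TZ|_X).
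\]
Two lifts differ by a coboundary $\delta h$ with $h\in H^{q-2}(\bd X)$. The product of $\delta h$ with any relative class is zero, so $\Lambda$ is well defined. It vanishes on $e$-manifolds, and $\Lambda(\beta^\dagger)=\Lambda(\beta)=-\Lambda(-\beta)$. If $q=2m+1$, only the constant term $3s_m$ of $\Theta$ contributes:
\begin{equation}\label{eq:Lambda}
 \Lambda(\beta)=3s_m\int_X\tilde\gamma^2 .
\end{equation}
For $m=1$ this is the self--linking number of \cite{Mo}.

\begin{lemma}\label{lem:glue}
Let $\beta_0,\beta_1$ be $(n+1)$--dimensional quasi $e$-manifolds. Suppose that $\alpha=(W,V,e,P)$ is a union of boundary components of $\beta_0$, and $-\alpha$ of $\beta_1$. Then they glue along $\alpha$ to a quasi $e$-manifold $\beta$ with $\Lambda(\beta)=\Lambda(\beta_0)+\Lambda(\beta_1)$. If $V=\emptyset$ and $\beta_0,\beta_1$ are $e$-manifolds, so is $\beta$.
\end{lemma}

\begin{proof}
Let $(Z,X)$ be the union of the pairs $(Z_j,X_j)$. The Mayer--Vietoris sequences of $Z\setminus X$ and of $Z^+=Z_0^+\cup_{W^+}Z_1^+$ provide common extensions of the given classes. The resulting self--linking form $\gamma$ restricts to those of $\beta_0$ and $\beta_1$, which proves the last assertion. In general $\gamma$ vanishes on $V\cup\bd X$, so it lifts to
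\[
 H^{q-1}(X,V\cup\bd X)=H^{q-1}(X_0,\bd X_0)\oplus H^{q-1}(X_1,\bd X_1).
\]
Computing the three self--linking numbers with this lift gives additivity.
\end{proof}

\section{Oriented cobordism groups of two classifying spaces}\label{sec:bord}

We use the following consequence of Thom's theorem (see \cite{CF}). For any space $Y$, the stable tangent bundle induces an isomorphism
\begin{equation}\label{eq:thom}
 \Omega_*(Y)\otimes\Q\cong H_*(BSO\times Y).
\end{equation}

\subsection{Sphere bundles}

An \emph{$e$-bundle} $\eta=(X,E,u)$ is an oriented vector bundle $E$ of rank $q$ over $X$ with a class $u\in H^{q-1}(S(E))$ such that $\rho_!u=2$. If $q$ is odd we require $u=e(F_E)$.

\begin{lemma}\label{lem:B}
There is a space $B$ with an $e$-bundle $(B,\xi,u)$ from which every $e$-bundle over a manifold is pulled back. The ring $H^*(B)$ is polynomial on $p_1(\xi),\dots,p_{r+1}(\xi)$ if $q$ is odd, and on $p_1(\xi),\dots,p_r(\xi)$ if $q$ is even. In particular $\Omega_{4m-1}(B)\otimes\Q=0$.
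\end{lemma}

\begin{proof}
For odd $q$ take $B=BSO(q)$. For even $q$, let $\mathcal M$ be the space of maps $S^{q-1}\to K(\Q,q-1)$ of degree $2$, and let $B=ESO(q)\times_{SO(q)}\mathcal M$. Let $\xi$ be pulled back from $BSO(q)$, and let $u$ be given by evaluation. A classifying bundle map for $E$ and a map $S(E)\to K(\Q,q-1)$ representing its class together define the required map $X\to B$.

The space $\mathcal M$ is connected, and $\pi_i(\mathcal M)=H^{q-1-i}(S^{q-1})$ for $i\ge1$. So it is a $K(\Q,q-1)$, and has the rational cohomology of the odd sphere $S^{q-1}$. Hence $B\to BSO(q)$ has a Gysin sequence, whose characteristic class $\chi$ spans the kernel of $H^q(BSO(q))\to H^q(B)$. This kernel contains the Euler class, because $\rho_!u=2$. So $\chi$ is a nonzero multiple of the Euler class. As $H^*(BSO(q))$ is polynomial on $p_1,\dots,p_r$ and the Euler class, we get $H^*(B)=\Q[p_1,\dots,p_r]$.

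The last assertion follows from \eqref{eq:thom}.
\end{proof}

An $e$-bundle $\eta$ over a closed $4m$--manifold $X$ defines an $e$-manifold $D(\eta)$ with underlying pair $(D(E),X)$. Its $e$-class is the radial extension of $u$. Its $p$-structure is pulled back by the retraction $D(E)^+\to BO(q)$ induced by the bundle projection. Its boundary is
\[
 S(\eta)=\bigl(S(E),\emptyset,u,(\rho^*p_1(E),\dots,\rho^*p_r(E))\bigr).
\]

\subsection{Characteristic numbers}

An $e$-manifold with empty submanifold is the same thing as a manifold with a homotopy class of maps to
\[
 \K=K(\Q,q-1)\times\prod_{i=1}^rK(\Q,4i).
\]
The ring $H^*(\K)$ is free graded commutative on $e,P_1,\dots,P_r$. By \eqref{eq:thom}, the class of a closed $\alpha=(W,\emptyset,e,P)$ in $\Omega_n(\K)\otimes\Q$ is determined by the numbers
\[
 \int_Wp_I(TW)\,P_J\,e^l .
\]
Here $p_I$ and $P_J$ are monomials, and $l\le1$ if $q$ is even. We call such a number \emph{even} or \emph{odd} according to the parity of $l$.

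The operation $\dagger$ preserves the odd numbers and changes the sign of the even ones. So the even numbers of $\alpha\amalg\alpha^\dagger$ vanish. The integrand of an even number has degree divisible by $4$. Hence, if $q\not\equiv1\pmod4$, that is if $4\nmid n$, the even numbers of $\alpha$ itself vanish.

\begin{proposition}\label{prop:real}
Let $\alpha$ be a closed $n$--dimensional $e$-manifold with empty submanifold whose even numbers vanish. There are $N\ge1$ and an $e$-bundle $\eta$ over a closed $4m$--manifold $X$ such that $N[\alpha]=[S(\eta)]$ in $\Omega_n(\K)$. Moreover, $N\alpha$ bounds an $e$-manifold whose submanifold is $X$.
\end{proposition}

\begin{proof}
For any $\eta=(X,E,u)$ we have $TS(E)\oplus\R\cong\rho^*(TX\oplus E)$, and $u^2$ is pulled back from $X$. So the even numbers of $S(\eta)$ vanish, and its odd number with $l=2j+1$ is
\[
 2\int_Xp_I(TX\oplus E)\,p_J(E)\,p_{r+1}(E)^j,
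\]
where $j=0$ if $q$ is even.

Let $\tau$ be the universal stable bundle over $BSO$. The substitution $p_i(\tau)\mapsto p_i(\tau\oplus\xi)$ is a triangular automorphism of the polynomial $H^*(B)$--algebra $H^*(BSO\times B)$. By Lemma \ref{lem:B}, the classes $p_I(\tau\oplus\xi)p_J(\xi)p_{r+1}(\xi)^j$ indexed by the odd numbers therefore form a basis of $H^{4m}(BSO\times B)$. By \eqref{eq:thom}, any rational values on this basis are attained by an element of $\Omega_{4m}(B)\otimes\Q$.

Clearing denominators, we find $N$ and $\eta$ such that $N\alpha$ and $S(\eta)$ have the same numbers. Their difference in $\Omega_n(\K)$ is torsion, and becomes zero after passing to a further multiple. Finally, attach $D(\eta)$ to a cobordism over $\K$ by Lemma \ref{lem:glue}.
\end{proof}

\section{Cobordism of $e$-manifolds}\label{sec:cob}

\subsection{Removing the submanifold}

Let $\alpha=(W,V,e,P)$ be a closed $n$--dimensional $e$-manifold. By Lemma \ref{lem:B}, after $\alpha$ is replaced by a positive multiple, the $e$-bundle $(V,\nu_V,e|_{\HV})$ is the boundary of an $e$-bundle $(X,E,u)$. Put
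\[
 W'=W_V\cup_{\HV}(-S(E)),
\]
and let $e'\in H^{q-1}(W')$ be any class restricting to $e$ and $u$ on the two pieces. The following construction is that of \cite[Section 4]{Mo}.

\begin{proposition}\label{prop:remove}
There are classes $P'$ on $W'$ and an $e$-manifold, with submanifold diffeomorphic to $X$, whose boundary is $\alpha\amalg-\alpha'$, where $\alpha'=(W',\emptyset,e',P')$.
\end{proposition}

\begin{proof}
Attach $D(E)$ to $[0,1]\times W$ along $D(E|_V)=\{0\}\times D(\nu_V)$, and round the corners. The result $Z$ contains $X'=X\cup([0,1]\times V)\cong X$, and
\[
 \bd(Z,X')=(W,V)\amalg-(W',\emptyset).
\]
The complement $Z\setminus X'$ deformation retracts onto $W'$. The extension of $e'$ to it restricts to $e$ on $W\setminus V$ and to $u$ on the normal sphere bundle of $X'$, so it is an $e$-class. The restriction $H^*(Z,X')\to H^*(W,V)$ is bijective by excision. So $P$ extends uniquely by (P2), and we let $P'$ be the restriction of the extension to $W'$.
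\end{proof}

\subsection{Proof of Theorem \ref{thm:cob}}

We may replace $\alpha$ by a multiple. Let $\beta$ be the $e$-manifold of Proposition \ref{prop:remove}. The even numbers of $\alpha'\amalg\alpha'^\dagger$ vanish, so some $N(\alpha'\amalg\alpha'^\dagger)$ bounds an $e$-manifold by Proposition \ref{prop:real}. Glue it to $N(\beta\amalg\beta^\dagger)$. The gluing locus has empty submanifold, so by Lemma \ref{lem:glue} we obtain an $e$-manifold bounded by $N(\alpha\amalg\alpha^\dagger)$. If $q\not\equiv1\pmod4$, the same argument applies to $\alpha'$ and $\beta$ alone. \qed

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:sharp}}\label{sec:main}

\subsection{Signature of closed submanifolds}

\begin{proposition}\label{prop:sign}
A closed $(n+1)$--dimensional quasi $e$-manifold $\beta=(Z,X,e,P)$ satisfies $\Sign X=4\Lambda(\beta)$.
\end{proposition}

\begin{proof}
The class $\LL(TZ)\Phi(e,P)$ is defined on $Z_X$, whose boundary is $-\HX$. Lemma \ref{lem:push} and Hirzebruch's signature theorem give
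\[
 0=\frac12\int_{\HX}\LL(TZ)\Phi(e,P)
 =\int_X\LL(TZ)\bigl(\LL(\nu_X)^{-1}-4\gamma^2\Theta\bigr)
 =\Sign X-4\Lambda(\beta).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

By Theorem \ref{thm:cob} we can choose $N\ge1$ and a quasi $e$-manifold $\beta=(Z,X,e,P)$ with $\bd\beta\cong N(\alpha\amalg\alpha^\dagger)$. Define
\begin{equation}\label{eq:def}
 \sigma(\alpha)=\frac{\Sign X-4\Lambda(\beta)}{2N}.
\end{equation}
Given another choice $N',\beta'$, glue $N'\beta$ to $-N\beta'$ along their whole boundaries. Novikov additivity, Lemma \ref{lem:glue} and Proposition \ref{prop:sign} give
\[
 N'(\Sign X-4\Lambda(\beta))=N(\Sign X'-4\Lambda(\beta')).
\]
So $\sigma$ is well defined. Axiom \ref{ax1} follows by reversing orientations and by taking disjoint unions with a common $N$. Axiom \ref{ax3} holds because $\alpha^{\dagger\dagger}=\alpha$. If $\alpha=\bd\beta$, we may use $\beta\amalg\beta^\dagger$ and $N=1$ in \eqref{eq:def}. This gives (3), and hence Axiom \ref{ax2}.

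Suppose that $\sigma'$ satisfies the three axioms. Choose $\beta$ in \eqref{eq:def} to be an $e$-manifold. Then $2N\sigma'(\alpha)=\Sign X=2N\sigma(\alpha)$, which proves (1). If $q\not\equiv1\pmod4$, some $N\alpha$ bounds an $e$-manifold, so Axioms \ref{ax1} and \ref{ax2} determine the value on $\alpha$. This proves (2).

For $\alpha=(W,\emptyset,e,P)$, let $\theta(\alpha)$ be the right--hand side of (4). It is a linear combination of odd numbers, so it is defined on $\Omega_n(\K)$ and $\theta(\alpha^\dagger)=\theta(\alpha)$. Apply Proposition \ref{prop:real} to $\alpha\amalg\alpha^\dagger$. Lemma \ref{lem:push} for $D(\eta)$ gives
\[
 2N\theta(\alpha)=\theta(S(\eta))=\int_X\LL(TX\oplus E)\,\LL(E)^{-1}=\Sign X=2N\sigma(\alpha).
\]
This proves (4). \qed

\medskip
Combining (4) with Proposition \ref{prop:remove}, we obtain, in the notation of that proposition,
\begin{equation}\label{eq:surgery}
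 \sigma(\alpha)=\Sign X+\frac12\int_{W'}\LL(TW')\,\Phi(e',P').
\end{equation}

\subsection{Proof of Theorem \ref{thm:sharp}}

(1) It suffices to find a closed pair $(Z,X)$, with $\dim X=4m$ and $\Sign X\ne0$, which has an $e$-class and classes $P_j$ for all $j\ne i$. Axiom \ref{ax2} would then give the empty $e$-manifold both the values $\Sign X$ and $0$.

If $i=1$, let $X_0=\CP^2$. If $i\ge2$, let $X_0$ be a closed $(2i-1)$--connected almost parallelizable $4i$--manifold of nonzero signature \cite{KM}. A closed $l$--connected $d$--manifold embeds in $\R^{2d-l}$ if $d\ge2l+3$ \cite{H61}. Taking $l=2i-2$, we embed $X_0$ in codimension $2i+2$. Since $i\le r$, we have $2i+2\le q$, so $X_0\subset S^{6i+2}\subset S^{4i+q}$. By Alexander duality, $(S^{4i+q},X_0)$ has a unique meridional class $e$.

If $q$ is even, $e$ is an $e$-class. If $q$ is odd, $X_0$ lies in an equator. The reflection in this equator fixes $X_0$ and reverses the orientation of the normal spheres. So it negates $e$ and $e(F_{X_0})$ and fixes $\rho^*\gamma$. By \eqref{eq:gamma}, $\gamma=0$.

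Now let $(Z,X)=(S^{4i+q},X_0)\times\CP^{2(m-i)}$, with the pulled back $e$-class. Then $\Sign X\neq0$. For $j\ne i$ we have $p_j(\nu_X)=0$, so $0\in H^{4j}(Z)$ and $p_j\in H^{4j}(BO(q))$ extend to a class $P_j$ on $Z^+$.

The last sentence of (1) follows from Theorem \ref{thm:main} for $q\le3$, and from the example with $i=1$ for $q\ge4$.

(2) Here $4\mid n$. The invariant $\sigma(W,V,e,P)+\Sign W$ satisfies Axioms \ref{ax1} and \ref{ax2}, and differs from $\sigma$ on $(\CP^{n/2},\emptyset,0,0)$. \qed

\section{Existence and uniqueness of $e$-classes}\label{sec:e}

The Thom isomorphism gives an exact sequence
\begin{equation}\label{eq:exact}
 0\to H^{q-1}(Z)\to H^{q-1}(Z\setminus X)\to H^0(X)\to H^q(Z),
\end{equation}
in which the map to $H^0(X)$ is evaluation on the normal spheres.

\begin{lemma}\label{lem:e}
An $e$-class of $(Z,X)$, if there is one, is unique exactly when $H^{q-1}(Z)=0$ for even $q$, and exactly when $H^{q-1}(Z)\to H^{q-1}(X)$ is injective for odd $q$. If $q\le 2m+1$, every pair $(W^n,V^{4m-1})$ of rational homology spheres is simple.
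\end{lemma}

\begin{proof}
By \eqref{eq:exact}, two meridional classes differ by a unique $a\in H^{q-1}(Z)$. For odd $q$, their self--linking forms differ by $\frac12a|_X$. This proves the first statement. For rational homology spheres, $H^{q-1}(W)=H^q(W)=0$, so there is exactly one meridional class. Its self--linking form and the Pontryagin classes vanish, because $V$ has no cohomology in positive even degrees.
\end{proof}

\begin{lemma}\label{lem:null}
A simple pair $(W,V)$ has a null $p$-structure, and $\sigma(W,V,e,P)$ is the same for all null $P$.
\end{lemma}

\begin{proof}
We may assume $q\ge4$. Since $p_i(\nu_V)=0$, existence follows from the Mayer--Vietoris sequence of $W^+$.

Let $P$ and $Q$ be null. Their difference $P_i-Q_i\in H^{4i}(W,V)$ vanishes on $W$, so it is the coboundary of some $h_i\in H^{4i-1}(V)$. Pass to a multiple and compute both invariants by \eqref{eq:surgery}, with the same $X$, $W'$ and $e'$. The class $d_i=P_i'-Q_i'$ is the pull--back of $P_i-Q_i$ under $W'\to W'/S(E)=W_V/\HV$. Thus, up to sign, it is the Mayer--Vietoris coboundary of $\rho^*h_i\in H^{4i-1}(\HV)$. All products $d_id_j$ therefore vanish, and the two invariants differ by
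\[
 \frac12\sum_{i=1}^r\int_{W'}d_i\,\LL(TW')\frac{\bd\Phi}{\bd P_i}(e',Q')
 =\pm\frac12\sum_{i=1}^r\int_{\HV}\rho^*h_i\;\LL(TW)\frac{\bd\Phi}{\bd P_i}(e,Q).
\]
On $\HV$ we have $\LL(TW)=1$, $Q_j=0$ and $e^2=0$, by the vanishing of the Pontryagin classes and \eqref{eq:euler}. So the $i$th integrand on the right is a constant multiple of $\rho^*h_i\cdot e$, which has degree $4i+q-2$. Since $q\le2m+1$, we have $i\le r<m$. This degree is thus less than $\dim\HV=4m+q-2$, and the integral is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:simple}]
The first assertion is Lemma \ref{lem:null}. For the second, take the boundary connected sum $(Z,X)$ of $[0,1]\times(W,V)$ and $[0,1]\times(S^n,M_g)$ along their upper ends. It is a cobordism from the disjoint union of the two pairs to their connected sum. The map $H_{2m}(\bd X)\to H_{2m}(X)$ is onto, so $\Sign X=0$.

The two parts of $Z\setminus X$ meet in a set homotopy equivalent to a normal sphere, on which both $e$-classes have the value $2$. So these extend to a meridional class. It is an $e$-class because $H^{q-1}(X)=H^{q-1}(V)\oplus H^{q-1}(M_g)$.

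Up to homotopy, $Z$ and $X$ are obtained from $W\amalg S^n$ and $V\amalg M_g$ by adding the same arc. By (P2), null $p$-structures on the two pairs extend to $(Z,X)$. The extension is null because $H^{4i}(Z)=H^{4i}(W)\oplus H^{4i}(S^n)$.

Connected sum with $(S^n,M_g)$ affects neither the criterion of Lemma \ref{lem:e} nor the vanishing of the Pontryagin classes. So the sum is simple, and the formula follows from Axioms \ref{ax1} and \ref{ax2}.
\end{proof}

\section{Seifert surfaces}\label{sec:seifert}

Let $(W,V)$ be a closed pair of dimensions $n$ and $4m-1$, with $V=V_1\amalg\dots\amalg V_l$. Suppose that $V_i=\bd S_i$, where $S_i\subset W$ is a normally framed submanifold, $S_i\cap V_j=\emptyset$ for $i\ne j$, and the $S_i$ are in general position. For $I\subset\{1,\dots,l\}$ with $|I|\ge2$, the intersection $S_I=\bigcap_{i\in I}S_i$ is a closed normally framed submanifold.

The inward normal of $V_i$ in $S_i$, followed by the framing, trivializes $\nu_V$. Let $P$ be the null $p$-structure given by (P3). Let $t_i\in H^{q-1}(W_V)$ be dual to $S_i\cap W_V$. On $\HV=V\times S^{q-1}$, the class $e=2\sum_it_i$ is twice the generator of $H^{q-1}(S^{q-1})$, so it is an $e$-class.

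For $q=2k+1$, define the odd power series
\[
 \varphi(x)=\sum_{j\ge0}A_j(0)\,x^{2j+1}=x-s_kx^3+\cdots .
\]
For even $q$, put $\varphi(x)=x$. In both cases $\Phi(e,0)=\varphi(e)$.

\begin{theorem}\label{thm:seifert}
In this situation,
\[
 \sigma(W,V,e,P)=\sum_i\Sign S_i+\sum_{|I|\ge3}2^{|I|-1}\varphi^{(|I|)}(0)\,\Sign S_I .
\]
In particular, for $q=2m+1$,
\begin{equation}\label{eq:triple}
 \sigma(W,V,e,P)=\sum_i\Sign S_i-24\,s_m\sum_{i<j<k}S_i\cdot S_j\cdot S_k .
\end{equation}
\end{theorem}

\begin{proof}
In \eqref{eq:surgery}, take $X=\coprod S_i$, let $E$ be the trivial bundle extending the trivialization of $\nu_V$, and let $u$ be twice the generator. By (P3) and the uniqueness in (P2), $P'=0$.

The submanifolds $S_i\cap W_V$ and $S_i\times\{\mathrm{pt}\}\subset S(E)$ fit together to form a closed normally framed submanifold $\bar S_i\subset W'$. It is the double of $S_i$, so $\Sign\bar S_i=0$. Its dual class $\bar t_i$ satisfies $\bar t_i^{\,2}=0$, and we may take $e'=2\sum\bar t_i$. Hence
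\[
 \Phi(e',0)=\sum_{I\neq\emptyset}2^{|I|}\varphi^{(|I|)}(0)\prod_{i\in I}\bar t_i .
\]
Since the normal bundles are trivial, $\int_{W'}\LL(TW')\prod_{i\in I}\bar t_i$ is the signature of $\bigcap_{i\in I}\bar S_i$. This is $0$ for $|I|=1$ and $\Sign S_I$ for $|I|\ge2$. As $\varphi''(0)=0$, the first formula follows. If $q=2m+1$, then $S_I$ is empty for $|I|>3$, and $4\varphi'''(0)=-24s_m$.
\end{proof}

For $q=2$ and $l=1$, this shows that $\sigma(S^{4m+1},M_g)$ is the usual signature of the knot $g$.

\section{Haefliger's invariant}\label{sec:H}

\subsection{Review of Haefliger's invariant}

We use two known facts.
\begin{enumerate}
\item[(H1)] For every $m\ge1$ there is a smooth embedding $S^{4m-1}\to S^{4m+1}$ with a Seifert hypersurface of nonzero signature \cite{HM}.
\item[(H2)] Every knot $g\colon S^{4m-1}\to S^{6m}$ bounds a proper normally framed submanifold $Y\subset D^{6m+1}$ with $\Sign Y=0$. Let $s\colon Y\to\hat Y$ be the first vector of the framing, and define $\lambda\in H^{2m}(Y)\cong H^{2m}(Y,\bd Y)$ by $\lambda(z)=\lk(s(z),Y)$. Then $H(g)=\frac12\int_Y\lambda^2$ defines an isomorphism $\Kn_{4m-1}^{2m+1}\to\Z$ \cite{H62,H66}.
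\end{enumerate}
Let $g_0\colon S^{4m-1}\to S^n$ be the knot of (H1) followed by the standard inclusion. It bounds a normally framed submanifold of $S^n$ of nonzero signature.

In (H2), the pair $(D^{6m+1},Y)$ has a unique meridional class $e$, and $e/2$ is the linking number with $Y$ up to sign. The bundle $s^*F_Y$ is trivial. Applying $s^*$ to \eqref{eq:gamma}, we see that the self--linking form is $\gamma_Y=\pm\lambda$. Thus
\begin{equation}\label{eq:H}
 \int_Y\gamma_Y^2=2H(g).
\end{equation}

\subsection{Proof of Theorem \ref{thm:H}}

The map is a homomorphism by Theorem \ref{thm:simple}. It is nonzero on $g_0$ by Theorem \ref{thm:seifert} with $l=1$. Since $\Kn_{4m-1}^q$ has rank one, the kernel is the torsion subgroup.

Let $q=2m+1$. The meridional class of $(D^{6m+1},Y)$ is a quasi $e$-class because $H^{2m}(S^{4m-1})=0$, and the framing gives a null $p$-structure. Theorem \ref{thm:main}(3), \eqref{eq:Lambda} and \eqref{eq:H} give
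\[
 \sigma(S^{6m},M_g)=\Sign Y-12s_m\int_Y\gamma_Y^2=-24s_mH(g).
\]
This completes the proof. \qed

\subsection{Punctured concordances}

Let $f$ and $V$ be as in Theorem \ref{thm:orbit}. Identify $V$ with $f(V)$, and put $J=[-1,2]$. A \emph{punctured concordance} consists of smooth codimension zero balls $D\subset\Int(J\times V)$ and $R\subset\Int(J\times S^n)$ and a proper embedding
\[
 G\colon(J\times V)\setminus\Int D\to(J\times S^n)\setminus\Int R
\]
which equals $\mathrm{id}\times f$ near $\bd J\times V$ and maps $\bd D$ into $\bd R$. Its \emph{knot} is $G\colon\bd D\to\bd R$.

\begin{lemma}\label{lem:punct}
A knot $g$ stabilizes the isotopy class of $f$ if and only if it is the knot of a punctured concordance.
\end{lemma}

\begin{proof}
Given $G$, join $\bd D$ to $\{-1\}\times V$ by an arc, and delete tubular neighborhoods of the arc and of its image. What remains is a concordance between $f\#g$ and $f$. Smooth concordance implies isotopy in codimension at least three \cite{Hu}. Conversely, given an isotopy between $f\#g$ and $f$, attach its trace to the cobordism from $f\amalg g$ to $f\#g$ used in the proof of Theorem \ref{thm:simple}. The result is a punctured concordance with knot $g$.
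\end{proof}

Let $G$ be a punctured concordance whose knot $g$ bounds a proper normally framed $Y\subset R$. Fill in $(R,Y)$ and identify the ends of $J$. We obtain a closed submanifold
\[
 X\cong(S^1\times V)\,\#\,\bar Y\ \subset\ Z=S^1\times S^n,\qquad \bar Y=Y\cup D^{4m}.
\]
The manifold $Z$ is stably parallelizable, and $X$ is cobordant to $\bar Y$. The Pontryagin classes of $\bar Y$ vanish below the top degree, because $Y$ is stably parallelizable. So the signature theorem gives
\begin{equation}\label{eq:pm}
 \int_Xp_m(\nu_X)=-\int_{\bar Y}p_m(T\bar Y)=-\frac{\Sign Y}{s_m}.
\end{equation}

Now let $q=2m+1$, and take $Y$ as in (H2). By \eqref{eq:exact}, the pairs $(S^n,V)$ and $(Z,X)$ have unique meridional classes $e_V$ and $e_X$. Let $\gamma_V$ and $\gamma_X$ be their self--linking forms. Since $\HX$ bounds $Z_X$, equation \eqref{eq:power} with $j=1$ gives
\begin{equation}\label{eq:BH}
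 0=\frac12\int_{\HX}e_X^3=\int_X\bigl(p_m(\nu_X)+12\gamma_X^2\bigr).
\end{equation}
By \eqref{eq:pm}, $\int_X\gamma_X^2=0$. By uniqueness of meridional classes, $\gamma_X$ restricts to $\gamma_Y$ on $Y$, and to $\gamma_V$ on the copy of $V$ along which the ends were identified. Hence, in $H^{2m}(X)=H^{2m}(S^1\times V)\oplus H^{2m}(\bar Y)$,
\[
 \gamma_X=(1\times\gamma_V+\iota\times h,\ \gamma_Y)
\]
for some $h\in H^{2m-1}(V)$, where $\iota$ is the fundamental class of $S^1$. Squaring and using \eqref{eq:H}, we obtain
\begin{equation}\label{eq:inertia}
 H(g)=-\int_Vh\,\gamma_V .
\end{equation}

The next lemma will allow us to prescribe $h$.

\begin{lemma}\label{lem:ball}
Let $U$ be a $2m$--connected manifold of dimension $6m+1$, and let $v\colon D^{4m}\to U$ be a map which embeds $\bd D^{4m}$ smoothly in $\bd U$. There is a smooth $(6m+1)$--ball $R\subset U$ such that $\bd R$ contains a neighborhood of $v(\bd D^{4m})$ in $\bd U$, and $v$ is homotopic rel boundary to a map into $R$.
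\end{lemma}

\begin{proof}
Irwin's theorem \cite{Ir} concerns a map $(A^a,\bd A)\to(U^b,\bd U)$ of compact PL manifolds which is a PL embedding on $\bd A$. It states that the map is homotopic rel $\bd A$ to a proper PL embedding if $b-a\ge3$, $A$ is $(2a-b)$--connected and $U$ is $(2a-b+1)$--connected.

Triangulate $U$ smoothly with $v(\bd D^{4m})$ as a subcomplex. Here $2a-b+1=2m$, so $v$ is homotopic rel boundary to an embedding onto a proper PL disk. A regular neighborhood of this disk is a PL ball containing a neighborhood of $v(\bd D^{4m})$ in $\bd U$. Its frontier is a bicollared PL hypersurface. By the Cairns--Hirsch theorem, applied first in $\bd U$ and then in $U$, the frontier can be made smooth by an isotopy supported near it \cite{Hi,HiM}. Round the corners. The resulting smooth manifold $R$ is contractible, has simply connected boundary and has dimension at least $7$. It is a ball by the $h$--cobordism theorem.
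\end{proof}

\subsection{Proof of Theorem \ref{thm:orbit}}

(1) If the orbit is finite, a positive multiple $g$ of $g_0$ stabilizes $f$. This knot bounds a proper normally framed $Y$ in the ball with $\Sign Y\ne0$. By Lemma \ref{lem:punct} and \eqref{eq:pm}, $p_m(\nu_X)\ne0$. This is impossible for $q<2m$, since $\nu_X$ has rank $q$. For $q=2m$ we have $p_m(\nu_X)=e(\nu_X)^2$, and $e(\nu_X)$ is the restriction of a class in $H^q(Z)=0$. This is again a contradiction.

(2) Here $\gamma_V=0$. If $g$ stabilizes $f$, then $H(g)=0$ by Lemma \ref{lem:punct} and \eqref{eq:inertia}. So $g$ is trivial.

(3) Here $\gamma_V\neq0$. We construct a punctured concordance for which the right--hand side of \eqref{eq:inertia} is not zero.

Let $D_0\subset V$ be a $(4m-1)$--ball, and put
\[
 V_0=V\setminus\Int D_0,\qquad N_0=D(\nu_V|_{V_0}),\qquad C=S^{6m}\setminus\Int N_0 .
\]
The manifold $V_0$ has a spine of dimension at most $4m-2$, so $C$ is $2m$--connected by general position. The rational Hurewicz theorem and Alexander duality give isomorphisms
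\[
 \pi_{4m}(C)\otimes\Q\cong H_{4m}(C)\cong H^{2m-1}(V_0)\cong H^{2m-1}(V).
\]
They send $\omega\in\pi_{4m}(C)$ to the class $h_\omega=\lk(\,\cdot\,,\omega)$. By Poincar\'e duality on $V$, we can choose $\omega$ with $\int_Vh_\omega\gamma_V\ne0$.

Put $U=[0,1]\times C$ and $D=[0,1]\times D_0$, with corners rounded so that $U\cap(J\times V)=D$. Let $v\colon D\to U$ be the inclusion, altered in the interior of $D$ by adding $\omega$. Let $R$ be given by Lemma \ref{lem:ball}. The restriction of $\mathrm{id}\times f$ to $(J\times V)\setminus\Int D$ meets $R$ only in $\bd D$, so it is a punctured concordance. Let $g$ be its knot, and form $Y$, $X$ and $h$ as above. As $R$ is contractible, the cycle $Y-D$ is homologous to $\omega$ in $U$.

We claim that $h=\pm h_\omega$. Let $X_0=S^1\times V\subset Z$; its self--linking form is $1\times\gamma_V$. The submanifolds $X$ and $X_0$ coincide in $S^1\times\Int N_0$, and $X-X_0=Y-D$ as cycles. Let $z$ be a $(2m-1)$--cycle in $\Int V_0$. Since the normal spheres are $(2m-1)$--connected, $z$ lifts to a cycle $z'$ in a thin normal sphere bundle inside $\Int N_0$. Let $w$ be a chain in $S^{6m}$ bounded by $z'$. Subtract the equations \eqref{eq:gamma} for $X$ and $X_0$, and evaluate on $S^1\times z'$. The Euler classes cancel, so
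\[
 \pm\langle h,z\rangle=\tfrac12\langle e_X-e_{X_0},S^1\times z'\rangle .
\]
The coboundary of half a meridional class is the Thom class, up to sign. So the right--hand side equals
\[
 \pm(S^1\times w)\cdot(X-X_0)=\pm(S^1\times w)\cdot(Y-D)=\pm\lk(z,\omega).
\]
The signs do not depend on $z$, which proves the claim.

By \eqref{eq:inertia}, $H(g)\ne0$. By Lemma \ref{lem:punct}, $g$ stabilizes $f$. So the stabilizer has finite index in $\Kn_{4m-1}^{2m+1}\cong\Z$. \qed

\section{Milnor's triple linking number}\label{sec:milnor}

\subsection{Seifert surfaces of $M_L$}

We adapt the Seifert surfaces of \cite[Section 9]{Mo}. Put the $\Sigma_i$ in general position. Let $\Sigma_i'$ be $\Sigma_i$ minus a small open ball chosen away from the other $\Sigma_j$. Then $\Sigma_i'$ is a cobordism between the image of $f_i$ and a small sphere $f_{i,0}\colon S^{a_i}\to\R^{2m+1}$.

The complement of $L$ is connected, so we may take $x_i$ to be the center of the removed ball. Shrinking $f_{i,0}$ to $x_i$ gives an isotopy of graphs in $T\times S^{2m+1}$. We may therefore replace $T\times\{x_i\}$ in $M_L$ by $\{(t,f_{i,0}(t_i))\}$. Let $V_i$ be the union of the two components of $M_L$ with index $i$.

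The inverses of $f_i$ and $f_{i,0}$ define a map $\bd\Sigma_i'\to S^{a_i}$ of total degree zero. By Hopf's theorem it extends to a smooth map $\pi_i\colon\Sigma_i'\to S^{a_i}$. Put
\[
 S_i=\{(t,x)\in T\times\Sigma_i'\mid t_i=\pi_i(x)\},
\]
oriented so that $\bd S_i=V_i$. Then $S_i\cap V_j=\emptyset$ for $j\ne i$.

The normal bundle of $S_i$ is pulled back from $\pi_i^*TS^{a_i}\oplus\nu_{\Sigma_i'}$. This bundle is trivial, because $\nu_{\Sigma_i'}$ is trivial of positive rank. Also, $S_i$ is the product of $\Sigma_i'$ with two spheres. It thus has an orientation reversing diffeomorphism, and $\Sign S_i=0$.

\subsection{Proof of Theorem \ref{thm:milnor}}

By Section \ref{sec:seifert}, the $S_i$ provide an $e$-class. Each component of $M_L$ projects diffeomorphically onto $T$ and has trivial normal bundle. So the Pontryagin classes vanish, and $H^{2m}(T\times S^{2m+1})=H^{2m}(T)$ injects into $H^{2m}(M_L)$. By Lemma \ref{lem:e}, the pair is simple.

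The $S_i$ are in general position, and
\[
 S_1\cap S_2\cap S_3=\{(\pi_1(x),\pi_2(x),\pi_3(x),x)\mid x\in\Sigma_1\cap\Sigma_2\cap\Sigma_3\}.
\]
Near such a point, the change of local coordinates $t_i\mapsto t_i-\pi_i(x)$ turns $S_i$ into $\{t_i=0\}\times\Sigma_i$. So the sign of the point is the sign of $x$ times a sign depending only on $a_1,a_2,a_3$. Thus $S_1\cdot S_2\cdot S_3=\pm\mu(L)$, and \eqref{eq:triple} gives the theorem. \qed

\end{document}
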